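\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[top=3cm,bottom=3.2cm,left=2.3cm,right=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pp}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\GX}{\mathscr X}
\newcommand{\tsig}{\tilde\sigma^*}
\newcommand{\tmu}{\tilde\mu^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}[1]{\par\noindent{\rm(#1)}\ }

\title{A Short Proof of the Connection between two Solvable SDEs\\ and the Utility Stochastic PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
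El Karoui and Mrad showed that, under a constraint of HJB type, the marginal of a forward utility is obtained by composing the optimal state price density flow with the inverse of the optimal wealth flow. We prove their theorem without the theory of stochastic flows. Finitely many optimal wealth processes give finitely many points on the graph of the marginal utility. The total area of the rectangles spanned by consecutive points, completed by two boundary terms, is a nonnegative local martingale. The maximal inequality for this process yields non-explosion, continuity in the initial wealth and surjectivity.

The proof also shows that the two global bounds on the utility volatility assumed in the original theorem can be dropped. They serve only to make the dual equation uniformly Lipschitz. Two examples close the paper.
\end{abstract}

\section*{Introduction}

Forward dynamic utilities go back to M.~Musiela and T.~Zariphopoulou \cite{MZ07,MZ10}; see also Berrier, Rogers and Tehranchi (2009) \cite{BRT} and \v{Z}itkovi\'c (2009) \cite{Zit}. An investor fixes her utility $u$ today and lets it evolve as a random field,
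\[
dU(t,x)=\beta(t,x)\,dt+\gamma(t,x)\cdot dW_t,\qquad U(0,x)=u(x).
\]
The field is consistent with a market if it is a supermartingale along every admissible wealth and a (local) martingale along an optimal one. This leads to a constraint of Hamilton--Jacobi--Bellman (HJB) type on $\beta$, and so to a fully nonlinear SPDE.

N.~El Karoui and M.~Mrad (2013) \cite{EM} connected this SPDE with two SDEs, one for the optimal wealth $X^*$ and one for the optimal state price density $Y^*$. Their main result \cite[Theorem 4.2]{EM} states that both have global monotonic solutions, that $U$ is consistent, and that
\[
U_x(t,x)=Y^*_t\Big(u_x\big((X^*_t)^{-1}(x)\big)\Big).
\]
They impose two global bounds on $\gamma$, which make the dual SDE uniformly Lipschitz. Kunita's theorem on flows of homeomorphisms \cite{Kunita}, which rests on moment estimates and Kolmogorov's criterion, then provides $Y^*$. His theorem on local flows provides $X^*$ up to an explosion time. A composition theorem for SPDEs links the two and excludes explosion. El Karoui, Hillairet and Mrad (2014) \cite{EHM} extend the result to consumption. Bensaid, Matoussi and Zariphopoulou (2026) \cite{BMZ} treat recursive utilities: they also solve the dual SDE first, under global bounds, and then recover the wealth through the inverse of the marginal utility.

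Here only the wealth SDE is solved, for one initial point at a time. Let $X^x$ be its solution from $x$. The It\^o--Ventzel formula shows that $Y^x=U_x(\cdot,X^x)$ solves the dual SDE, so it is a state price density. The product of a wealth and a state price density is a local martingale. Hence
\[
(X^{b}-X^{a})(Y^{a}-Y^{b})
\]
is a local martingale, and it is \emph{nonnegative} because $U$ is concave. Summed over a fine partition, these areas are small at time $0$, and by the maximal inequality they stay small forever. A gap in the range of $x\mapsto X^x_t$ would force one large rectangle, so there is no gap. The same inequality excludes explosion.

We use three textbook facts: the It\^o--Ventzel formula, existence for Lipschitz SDEs, and the maximal inequality. We need no flow theorem, no moment estimate, no composition theorem and no dynamics of an inverse or conjugate field. No result of \cite{EM} is invoked.

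Several ingredients are borrowed. Identifying $U_x(\cdot,X^*)$ by It\^o--Ventzel's formula, and using it against explosion, are ideas of \cite{EM}; its products with wealth processes are also studied in \cite{EM2}. We shorten the computation by the usual passage from the HJB equation to the adjoint equation (Yong and Zhou \cite[Chapter 5]{YZ}). Our non-explosion step is a Lyapunov test in the manner of Khasminskii \cite{Kh}. Linearizing the difference of two solutions is standard, and the use of strict comparison for one-dimensional flows is found in Yamada and Ogura \cite{YO}. The product of a primal and a dual difference is the basic quantity of the monotonicity method of Hu and Peng \cite{HP}. To the best of our knowledge, its use to build the optimal flows is new, and so is the removal of the global bounds.

Section \ref{S1} fixes the regularity of the utility and recalls the tools. Section \ref{S2} describes the market and the HJB constraint. The main theorem is stated and proved in Section \ref{S3}, and Section \ref{S4} gives two examples on its scope.

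\section{Progressive Utility and Locally Lipschitz SDEs}\label{S1}

We work on a filtered probability space satisfying the usual conditions, with trivial initial $\sigma$-field and an $n$-dimensional Brownian motion $W$. Random fields are progressive and indexed by $t\ge0$ and $x>0$. Their pathwise properties are required for all $(t,x)$ outside a single null set. The subscripts $x$ and $y$ denote derivatives.

\subsection{Regular Progressive Utilities}

\begin{df}
A pair $(\phi,\psi)$ of random fields with values in $\R\times\R^n$ is \emph{$m$-regular} if it is of class $\mathcal C^m$ in $x$ and, a.s., for every $T$ and every compact $K\subset(0,\infty)$,
\[
\sum_{j=0}^m\int_0^T\sup_{x\in K}\big(|\partial_x^j\phi(t,x)|+\|\partial_x^j\psi(t,x)\|^2\big)\,dt<\infty .
\]
\end{df}

\begin{df}\label{defU}
A random field with dynamics $dU(t,x)=\beta(t,x)dt+\gamma(t,x)\cdot dW_t$ and $U(0,\cdot)=u$ is a \emph{regular progressive utility} if it has the following properties.
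\pt{i}{\sc Utility property:} $U\ge0$, $U_x>0$ and $U_{xx}<0$.
\pt{ii}{\sc Inada conditions:} $U_x(t,0^+)=\infty$ and $U_x(t,\infty)=0$.
\pt{iii}{\sc Regularity:} $U$, $U_x$, $U_{xx}$, $U_{xxx}$ are continuous in $(t,x)$, and $(\beta,\gamma)$ is $2$-regular.
\end{df}

\noindent{\bf Comment.} These are the properties carried in \cite{EM} by the hypothesis ``$\mathcal K^{2,\delta}_{loc}\cap\mathcal C^3$-semimartingale progressive utility'', without the H\"older exponent. Continuity of the derivatives is joint in $(t,x)$, as in Kunita's form of the It\^o--Ventzel formula used there. The inequality $U_{xx}<0$ is implicit in \cite{EM}, where the optimal policy is defined by dividing by $U_{xx}$.

\medskip
We record two consequences. First, dominated convergence for Lebesgue and stochastic integrals, applied to difference quotients, gives
\begin{equation}\label{dUx}
dU_x(t,x)=\beta_x(t,x)\,dt+\gamma_x(t,x)\cdot dW_t .
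\end{equation}
Second, the limits in (ii) are monotone, so by Dini's theorem they are uniform for $t\in[0,T]$. The map $U_x(t,\cdot)$ is a decreasing $\mathcal C^1$-diffeomorphism of $(0,\infty)$. We denote its inverse by $I(t,\cdot)$; it is written $-\widetilde U_y(t,\cdot)$ in \cite{EM}. By the uniformity just noted, $I(t,y)$ stays in a (random) compact subset of $(0,\infty)$ when $t\le T$ and $y$ stays in such a compact set.

\subsection{Three Classical Tools}

We write SDE$(b,a)$ for the equation $dZ_t=b(t,Z_t)dt+a(t,Z_t)\cdot dW_t$.

\paragraph{It\^o--Ventzel's formula} (\cite[Theorem 3.3.1]{Kunita}, \cite[Theorem 3.1]{Krylov}.) Let $dF(t,x)=\phi(t,x)dt+\psi(t,x)\cdot dW_t$, where $(\phi,\psi)$ is $1$-regular and $F,F_x,F_{xx}$ are continuous in $(t,x)$. For a positive It\^o process with $dX_t=b_tdt+a_t\cdot dW_t$,
\begin{equation}\label{IV}
dF(t,X_t)=\big(\phi+F_x\,b_t+\tfrac12F_{xx}\|a_t\|^2+\psi_x\cdot a_t\big)dt+\big(\psi+F_x\,a_t\big)\cdot dW_t,
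\end{equation}
where the fields are evaluated at $(t,X_t)$.

\paragraph{Lipschitz SDEs} (A special case of \cite[Theorem 3.1.1]{PR}.) Let $b(t,\cdot)$ and $a(t,\cdot)$ be Lipschitz on $\R$ with progressive constants $C_t$ and $K_t$. Suppose that $C+K^2+|b(\cdot,0)|+\|a(\cdot,0)\|^2$ is a.s.\ integrable on bounded time intervals. Then SDE$(b,a)$ has a unique global strong solution from each initial point.

\paragraph{Maximal inequality} (Ville, Doob.) A nonnegative continuous local martingale $M$ satisfies
\begin{equation}\label{max}
\Pb\Big(\sup_{t\ge0}M_t\ge\lambda\Big)\le M_0/\lambda\qquad(\lambda>0).
\end{equation}

\medskip
The next lemma is standard. A \emph{solution up to a stopping time $\tau$} is a positive continuous adapted process, stopped at $\tau$, that satisfies the equation on $[0,\tau]$.

\begin{lem}\label{lemSDE}
Let $(b,a)$ be $1$-regular.
\pt{i}If $Z,Z'$ solve SDE$(b,a)$ up to $\tau$, then a.s.\ $Z'_t-Z_t$ has the sign ($+$, $0$ or $-$) of $Z'_0-Z_0$ for all $t$. In particular, solutions are unique.
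\pt{ii}From each $z>0$, and for each integer $k>\max(z,1/z)$, there is a solution up to its exit time $\tau_k$ from $(1/k,k)$. These solutions extend one another, and so define the maximal solution, with lifetime $\zeta=\lim\uparrow\tau_k$.
\end{lem}

\begin{proof}
(i) The difference $D=Z'-Z$ satisfies $dD_t=D_t(p_tdt+q_t\cdot dW_t)$, where
\[
(p_t,q_t)=\mathbf 1_{\{t\le\tau\}}\int_0^1(b_x,a_x)(t,Z_t+\theta D_t)\,d\theta .
\]
On $[0,T]$ both paths stay in a compact subset of $(0,\infty)$, so $\int_0^T(|p_t|+\|q_t\|^2)dt<\infty$. Therefore $D_t=D_0\exp\big(\int_0^tq_s\cdot dW_s+\int_0^t(p_s-\frac12\|q_s\|^2)ds\big)$.

(ii) In the coefficients, replace $x$ by its projection on $[1/k,k]$. Solve the resulting Lipschitz SDE and stop it on leaving $(1/k,k)$. By (i), the solutions for different $k$ are compatible.
\end{proof}

\section{Consistent Dynamic Utilities}\label{S2}

\subsection{Wealth Processes and State Price Densities}

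The market is that of \cite{EM}. It consists of a short rate $r$, a progressive family of subspaces $\cR_t\subset\R^n$, and a minimal risk premium $\eta_t\in\cR_t$ (written $\eta^\cR_t$ there), with $\int_0^T(|r_t|+\|\eta_t\|^2)dt<\infty$ a.s.\ for all $T$. We write $v^\cR$ and $v^\perp$ for the projections of a vector $v$ on $\cR_t$ and $\cR_t^\perp$.

A \emph{wealth process} $X$ and a \emph{state price density} $Y$ are positive It\^o processes of the form
\begin{align*}
dX_t&=r_tX_t\,dt+\pi_t\cdot(dW_t+\eta_tdt), & \pi_t&\in\cR_t,\\
dY_t&=-r_tY_t\,dt+(\rho_t-Y_t\eta_t)\cdot dW_t, & \rho_t&\in\cR_t^\perp .
\end{align*}
The set of wealth processes is denoted by $\GX$. The choices $\pi=0$ and $\rho=0$, with initial value $1$, give the bank account $S$ and the minimal state price density $H$. The drift of $XY$ is $Y\pi\cdot\eta+\pi\cdot(\rho-Y\eta)=0$. Hence
\begin{equation}\label{budget}
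XY\ \text{is a local martingale, for every wealth $X$ and every state price density $Y$.}
\end{equation}
The same holds for the stopped product if the two dynamics are valid only up to a stopping time.

\begin{df}\label{defC}
$U$ is \emph{$\GX$-consistent} if $U(\cdot,X)$ is a supermartingale for every $X\in\GX$ and if, from every $x>0$, there is an \emph{optimal wealth} $X^*\in\GX$ for which $U(\cdot,X^*)$ is a local martingale.
\end{df}

\noindent This is Definition 3.1 of \cite{EM}, with the localization allowed by Remark 3.1(i) there. Section \ref{S4} shows that the localization cannot be avoided.

\subsection{Optimal Coefficients and HJB Constraint}

Let $U$ be a regular progressive utility. The coefficients of the two optimal SDEs are
\begin{equation}\label{coef}
\left\{
\begin{aligned}
\sigma^*(t,x)&=-\frac{\gamma_x^\cR(t,x)+U_x(t,x)\,\eta_t}{U_{xx}(t,x)}, &\qquad \mu^*(t,x)&=r_tx+\sigma^*(t,x)\cdot\eta_t,\\
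\tsig(t,y)&=\gamma_x^\perp\big(t,I(t,y)\big)-y\,\eta_t, & \tmu(t,y)&=-r_ty .
\end{aligned}
\right.
\end{equation}
Thus a positive solution of SDE$(\mu^*,\sigma^*)$ is a wealth process, and a positive solution of SDE$(\tmu,\tsig)$ is a state price density. By construction,
\begin{equation}\label{vol}
\gamma_x+U_{xx}\,\sigma^*=\tsig(t,U_x).
\end{equation}
This is the volatility constraint of \cite{EM}.\footnote{It is printed there with an extra term $\eta^\cR U_x$. The risk premium is already included in $\tsig$, and \eqref{vol} is the relation that agrees with the SPDE \eqref{SPDE} stated in \cite{EM}.} The remaining condition is the \emph{HJB constraint} on the drift,
\begin{equation}\label{HJB}
\beta=-r\,x\,U_x+\tfrac12U_{xx}\|\sigma^*\|^2 .
\end{equation}

\begin{lem}\label{lemreg}
The pairs $(\mu^*,\sigma^*)$ and $(\tmu,\tsig)$ are $1$-regular.
\end{lem}

\begin{proof}
Differentiating \eqref{coef} gives $\mu^*_x=r+\sigma^*_x\cdot\eta$ and
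\begin{equation}\label{der}
\sigma^*_x=-\eta-\frac{\gamma^\cR_{xx}+U_{xxx}\,\sigma^*}{U_{xx}},\qquad
\tsig_y(t,y)=-\eta_t+\frac{\gamma^\perp_{xx}}{U_{xx}}\big(t,I(t,y)\big).
\end{equation}
On each path, $U_x$, $1/U_{xx}$ and $U_{xxx}$ are bounded on compact sets of $(t,x)$, and $I$ maps compact sets into compact sets. The required integrability then follows from that of $r$, $\eta$, $\gamma_x$ and $\gamma_{xx}$.
\end{proof}

\section{Marginal Utility SPDE and Optimal SDEs}\label{S3}

From now on, $U$ is a regular progressive utility satisfying \eqref{HJB}.

\subsection{The Utility along a Wealth Process}

\begin{pp}\label{ppalong}
\pt{i}Along a wealth process $X$ with volatility $\pi$, the drift of $U(t,X_t)$ is
\[
\tfrac12U_{xx}(t,X_t)\,\|\pi_t-\sigma^*(t,X_t)\|^2\le0 .
\]
\pt{ii}If $X$ solves SDE$(\mu^*,\sigma^*)$ up to $\tau$, then $U_x(\cdot,X)$, stopped at $\tau$, solves SDE$(\tmu,\tsig)$ up to $\tau$.
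\end{pp}

\begin{proof}
(i) By \eqref{IV}, the drift is $\cQ(t,X_t,\pi_t)$, where
\[
\cQ(t,x,\pi)=\beta+U_x\,(r_tx+\pi\cdot\eta_t)+\tfrac12U_{xx}\|\pi\|^2+\gamma_x\cdot\pi .
\]
For $\pi\in\cR_t$ we have $\pi\cdot(U_x\eta+\gamma_x)=-U_{xx}\,\pi\cdot\sigma^*$. So \eqref{HJB} gives $\cQ=\frac12U_{xx}\|\pi-\sigma^*\|^2$.

(ii) Fix $(t,\omega,x)$ and freeze $\pi=\sigma^*(t,x)$. The function $z\mapsto\cQ(t,z,\pi)$ is nonpositive and vanishes at $z=x$. Its derivative therefore vanishes at $x$, which reads
\[
\beta_x+U_{xx}\,\mu^*+\tfrac12U_{xxx}\|\sigma^*\|^2+\gamma_{xx}\cdot\sigma^*=-r\,U_x .
\]
By \eqref{dUx} and \eqref{IV}, the left side, taken at $x=X_t$, is the drift of $U_x(t,X_t)$. The volatility of this process is $\gamma_x+U_{xx}\sigma^*$, which equals $\tsig(t,U_x)$ by \eqref{vol}.
\end{proof}

\subsection{Main Result}

\begin{theo}[Main theorem]\label{main}
Let $U$ be a regular progressive utility satisfying the HJB constraint \eqref{HJB}.
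\pt{i}{\sc Marginal utility SPDE:} With $\widehat L^*=\frac12\partial_x(\|\sigma^*\|^2\partial_x)-\mu^*\partial_x$,
\begin{equation}\label{SPDE}
dU_x=\tsig(t,U_x)\cdot dW_t+\tmu(t,U_x)\,dt-U_{xx}\,\sigma^*\cdot\big(dW_t+\tsig_y(t,U_x)\,dt\big)+\widehat L^*(U_x)\,dt .
\end{equation}
\pt{ii}{\sc Optimal flows:} SDE$(\mu^*,\sigma^*)$ and SDE$(\tmu,\tsig)$ are locally Lipschitz on $(0,\infty)$. From each positive initial point they have unique strong solutions $X^*(x)$ and $Y^*(y)$, which are positive and have infinite lifetime. These solutions have jointly continuous versions such that, a.s., for all $t$, the maps $X^*_t$ and $Y^*_t$ are increasing homeomorphisms of $(0,\infty)$.
\pt{iii}{\sc Characterization:} Almost surely, for all $(t,x)$,
\begin{equation}\label{comp}
U_x\big(t,X^*_t(x)\big)=Y^*_t\big(u_x(x)\big),\qquad
U_x(t,x)=Y^*_t\Big(u_x\big((X^*_t)^{-1}(x)\big)\Big).
\end{equation}
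\pt{iv}{\sc Consistency:} $U$ is $\GX$-consistent, and $X^*(x)$ is the only optimal wealth starting from $x$.
\pt{v}{\sc Uniformly Lipschitz case:} Suppose in addition that
\begin{equation}\label{bounds}
\|\gamma^\perp_x(t,x)\|\le K^1_t\,U_x(t,x),\qquad\|\gamma^\perp_{xx}(t,x)\|\le K^2_t\,|U_{xx}(t,x)|,
\end{equation}
where $K^1,K^2$ are progressive and a.s.\ square integrable on bounded time intervals. Then SDE$(\tmu,\tsig)$ is uniformly Lipschitz, and its unique solution $Y^*_t$, with $Y^*_t(0)=0$, is an increasing homeomorphism of $[0,\infty)$.
\end{theo}

\noindent{\bf Comment.} Theorem 4.2 of \cite{EM} assumes \eqref{bounds} to obtain the optimal processes, the consistency and \eqref{comp}. Here these bounds enter only in (v).

\begin{proof}
{\sc Step 1: no explosion.} Fix $x>0$. By Lemmas \ref{lemSDE} and \ref{lemreg}, SDE$(\mu^*,\sigma^*)$ has a maximal solution $X^x$, with exit times $\tau_k\uparrow\zeta$. Put $Y^x=U_x(\cdot,X^x)$. By Proposition \ref{ppalong}(ii) and \eqref{budget}, the process $HX^x+SY^x$ stopped at $\tau_k$ is a nonnegative local martingale. It starts from $x+u_x(x)$.

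On $\{\tau_k\le T\}$ we have $X^x_{\tau_k}\in\{1/k,k\}$, so this local martingale reaches the level
\[
c_k=\min_{t\le T}\,\min\big\{kH_t,\ S_t\,U_x(t,1/k)\big\}.
\]
By \eqref{max}, for every $\lambda>0$,
\[
\Pb(\zeta\le T)\le\Pb(\tau_k\le T)\le\Pb(c_k<\lambda)+\frac{x+u_x(x)}{\lambda}.
\]
The Inada condition at $0$ holds uniformly on $[0,T]$, so $c_k\to\infty$ a.s. Letting $k\to\infty$ and then $\lambda\to\infty$ gives $\zeta=\infty$ a.s. Thus $X^x$ is a wealth process, and $Y^x$ is a state price density that solves SDE$(\tmu,\tsig)$ from $u_x(x)$.

\medskip
\noindent{\sc Step 2: no gap.} We claim that, a.s., for all $t$, the set $\{X^x_t:\ x\in\Q,\ x>0\}$ is dense in $(0,\infty)$. For a finite set $\Pi=\{x_1<\dots<x_N\}$ of positive rationals, put
\begin{equation}\label{area}
A^\Pi=HX^{x_1}+\sum_{i=1}^{N-1}\big(X^{x_{i+1}}-X^{x_i}\big)\big(Y^{x_i}-Y^{x_{i+1}}\big)+SY^{x_N}.
\end{equation}
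Each term is nonnegative, because $U_x(t,\cdot)$ is positive and decreasing. Expanding the products and using \eqref{budget} shows that $A^\Pi$ is a local martingale. With $h=\max_i(x_{i+1}-x_i)$,
\[
A^\Pi_0\le x_1+h\,u_x(x_1)+u_x(x_N).
\]
This is arbitrarily small if we take $x_1$ small, $x_N$ large, and then $h$ small. There are countably many sets $\Pi$, so $\Gamma=\inf_\Pi\sup_{t\ge0}A^\Pi_t$ is a random variable. By \eqref{max}, $\Pb(\Gamma\ge\eps)\le\inf_\Pi A^\Pi_0/\eps=0$ for every $\eps>0$. Hence $\Gamma=0$ a.s.

Now fix a path. Suppose that, for some $t$ and some $0<p<q<\infty$, no $X^x_t$ with $x$ rational lies in $(p,q)$. For any $\Pi$, either $X^{x_1}_t\ge q$, or $X^{x_N}_t\le p$, or $X^{x_i}_t\le p<q\le X^{x_{i+1}}_t$ for some $i$. In all cases
\[
A^\Pi_t\ge\min\Big\{qH_t,\ \ S_t\,U_x(t,p),\ \ (q-p)\big(U_x(t,p)-U_x(t,q)\big)\Big\}.
\]
The right side is positive and does not depend on $\Pi$, so $\Gamma>0$ on this path. This proves the claim.

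\medskip
\noindent{\sc Step 3: proof of (ii) and (iii).} The local Lipschitz property is Lemma \ref{lemreg}, and uniqueness is Lemma \ref{lemSDE}(i). The latter also shows that, a.s., for all $t$, the map $x\mapsto X^x_t$ is strictly increasing on the positive rationals. Its range is dense by Step 2. So, with $a$ and $b$ running over the positive rationals, we may define for every real $x>0$
\[
X^*_t(x)=\sup_{a<x}X^a_t=\inf_{b>x}X^b_t .
\]
This field is strictly increasing in $x$. It is jointly continuous, because $X^a_s\le X^*_s(z)\le X^b_s$ for $a<z<b$ and the processes $X^a,X^b$ are continuous. The range of $X^*_t$ is a dense subinterval of $(0,\infty)$, hence all of it. For a fixed real $x$, Lemma \ref{lemSDE}(i) gives, a.s., $X^a<X^x<X^b$ for all rationals $a<x<b$. So $X^*(x)$ is indistinguishable from $X^x$.

Next put
\[
Y^*_t(y)=U_x\big(t,X^*_t(I(0,y))\big).
\]
By Step 1, $Y^*(y)$ solves SDE$(\tmu,\tsig)$ from $y$ for all time, so it is the unique solution of that equation. It is jointly continuous. The map $Y^*_t$ is composed of one increasing and two decreasing homeomorphisms of $(0,\infty)$, so it is an increasing homeomorphism. Taking $y=u_x(x)$ gives \eqref{comp}.

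\medskip
\noindent{\sc Step 4: proof of (i), (iv) and (v).} For (i), the volatility of the right side of \eqref{SPDE} is $\gamma_x$, by \eqref{vol}. By \eqref{der}, $\tsig_y+\eta\in\cR^\perp$, so $\sigma^*\cdot\tsig_y=-\sigma^*\cdot\eta$. The drift of the right side is therefore
\[
-rU_x+U_{xx}\,\sigma^*\cdot\eta+\tfrac12\partial_x\big(\|\sigma^*\|^2U_{xx}\big)-\mu^*U_{xx}
=\partial_x\big(-rxU_x+\tfrac12U_{xx}\|\sigma^*\|^2\big)=\beta_x .
\]
Thus \eqref{SPDE} is \eqref{dUx}.

For (iv), let $X\in\GX$. By Proposition \ref{ppalong}(i), $U(\cdot,X)$ is a nonnegative local supermartingale, hence a supermartingale by Fatou's lemma. It is a local martingale if and only if $\pi_t=\sigma^*(t,X_t)$ holds $dt\otimes d\Pb$-a.e., that is, if and only if $X=X^*(X_0)$.

For (v), \eqref{coef}, \eqref{der} and \eqref{bounds} give
\[
\|\tsig(t,y)\|\le(\|\eta_t\|+K^1_t)\,y,\qquad\|\tsig_y(t,y)\|\le\|\eta_t\|+K^2_t .
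\]
Extended by $0$ for $y\le0$, the coefficients $\tmu$ and $\tsig$ are therefore Lipschitz on $\R$, with constants $|r_t|$ and $\|\eta_t\|+K^2_t$. The solution from $0$ is $0$, and the remaining assertions follow from (ii).
\end{proof}

\section{Scope of the Theorem}\label{S4}

In both examples $r=0$, $\eta=0$, and $\cR$ is a fixed subspace orthogonal to the first basis vector $e_1$. We take $\beta=0$ and $\gamma$ parallel to $e_1$. Then $\sigma^*=0$, the constraint \eqref{HJB} holds, and $X^*_t(x)=x$.

\paragraph{The global bounds are a real restriction}
Let $L^k_t=\exp(kW^1_t-k^2t/2)$ and
\[
U(t,x)=\int_0^xz^{-1/2}e^{-z}\,dz+\sum_{k\ge1}2^{-k}k\,(1-e^{-x/k})\,L^k_t .
\]
By \eqref{max} and the Borel--Cantelli lemma, a.s.\ $\sup_tL^k_t\le k^2$ for all large $k$. So the series for $U$, for $\gamma$ and for their $x$-derivatives converge uniformly, and $U$ is a regular progressive utility. With $w_k=2^{-k}e^{-x/k}L^k_t$,
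\[
\frac{\|\gamma^\perp_x(t,x)\|}{U_x(t,x)}=\frac{\sum_kk\,w_k}{x^{-1/2}e^{-x}+\sum_kw_k}.
\]
For each $m$, the terms $x^{-1/2}e^{-x},w_1,\dots,w_m$ are $o(w_{m+1})$ as $x\to\infty$. The ratio thus tends to infinity, and no bound $K^1$ exists. Assertions (i)--(iv) of Theorem \ref{main} apply nonetheless.

\paragraph{Localization is necessary}
Let $L$ solve $dL_t=-L_t^2\,dW^1_t$ with $L_0=1$. This is the reciprocal of a three-dimensional Bessel process, the classical example of a positive local martingale that is not a martingale. The field $U(t,x)=L_t\sqrt x$ is smooth in $x$ and satisfies every hypothesis of \cite[Theorem 4.2]{EM}, including \eqref{bounds} with $K^1=K^2=L$. By Theorem \ref{main}(iv), only a constant wealth can make $U(\cdot,X)$ a martingale, and $L\sqrt x$ is not one. Under these hypotheses, consistency can therefore hold only in the local sense of Definition \ref{defC}.

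\paragraph{Conclusion}
Smoothness of $U$ is needed only for local facts: solving the wealth SDE up to an exit time, comparing two solutions, and computing along a wealth process. The global properties of the two flows come from concavity, the Inada conditions and \eqref{budget}, through the single local martingale \eqref{area}.

\begin{thebibliography}{99}\small

\bibitem{BMZ} Z.~Bensaid, A.~Matoussi and T.~Zariphopoulou. Forward recursive aggregator systems and the forward Epstein--Zin recursive paradigm. arXiv:2609.17053, 2026.

\bibitem{BRT} F.~Berrier, L.~C.~G.~Rogers and M.~Tehranchi. A characterization of forward utility functions. Preprint, 2009.

\bibitem{EHM} N.~El Karoui, C.~Hillairet and M.~Mrad. Ramsey rule with progressive utility in long term yield curves modeling. arXiv:1404.1895, 2014.

\bibitem{EM} N.~El Karoui and M.~Mrad. An exact connection between two solvable SDEs and a nonlinear utility stochastic PDE. \emph{SIAM J. Financial Math.} 4:697--736, 2013. arXiv:1004.5191; numbering refers to the version dated November 30, 2012.

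\bibitem{EM2} N.~El Karoui and M.~Mrad. Stochastic utilities with a given optimal portfolio: approach by stochastic flows. arXiv:1004.5192, 2010.

\bibitem{HP} Y.~Hu and S.~Peng. Solution of forward-backward stochastic differential equations. \emph{Probab. Theory Related Fields} 103:273--283, 1995.

\bibitem{Kh} R.~Khasminskii. \emph{Stochastic Stability of Differential Equations}. Second edition, Springer, 2012.

\bibitem{Krylov} N.~V.~Krylov. On the It\^o--Wentzell formula for distribution-valued processes and related topics. \emph{Probab. Theory Related Fields} 150:295--319, 2011. arXiv:0904.2752.

\bibitem{Kunita} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{MZ07} M.~Musiela and T.~Zariphopoulou. Investment and valuation under backward and forward dynamic exponential utilities in a stochastic factor model. In \emph{Advances in Mathematical Finance}, Birkh\"auser, 2007.

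\bibitem{MZ10} M.~Musiela and T.~Zariphopoulou. Stochastic partial differential equations and portfolio choice. In \emph{Contemporary Quantitative Finance}, Springer, 2010.

\bibitem{PR} C.~Pr\'ev\^ot and M.~R\"ockner. \emph{A Concise Course on Stochastic Partial Differential Equations}. Lecture Notes in Mathematics 1905, Springer, 2007.

\bibitem{YO} T.~Yamada and Y.~Ogura. On the strong comparison theorems for solutions of stochastic differential equations. \emph{Z. Wahrsch. Verw. Gebiete} 56:3--19, 1981.

\bibitem{YZ} J.~Yong and X.~Y.~Zhou. \emph{Stochastic Controls: Hamiltonian Systems and HJB Equations}. Springer, 1999.

\bibitem{Zit} G.~\v{Z}itkovi\'c. A dual characterization of self-generation and exponential forward performances. \emph{Ann. Appl. Probab.} 19:2176--2210, 2009.

\end{thebibliography}

\end{document}
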